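\documentclass[prd,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Null energy condition and the trapping of massive scalar modes\\ on 3-branes at a warped resolved conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which modes of a minimally coupled scalar field are trapped on a 3-brane whose transverse space is a warped 2-cycle of the resolved conifold. The main result holds in any static, axisymmetric warped bulk of six dimensions with a flat brane. If the transverse space has infinite proper radius and the radial null energy condition holds far from the brane, then the massless mode and a massive $s$-wave cannot both be normalizable. No asymptotic form of the metric and no bound on the size of the curvature are assumed. On the conifold, for every eventually convex and increasing warp factor, every resolution parameter $a\geq0$ and every angular number, the spectrum is $[0,\infty)$ and the constant is the only trapped mode. We then trap massive modes by giving up the energy condition. An infinite tower appears for $a>0$ in a bulk whose curvature tends to that of $AdS_6$, and any finite set of $s$-wave masses can be trapped by a uniformly small change of the linear warp factor. Finally, we find the leading long-distance correction to the static potential, with its coefficient. It differs from the string-like one by logarithms.
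\end{abstract}

\maketitle

\section{Introduction}

The Randall-Sundrum model \cite{RS} showed that a warp factor can bind a massless mode to a 3-brane even when the extra dimension is infinite. In six dimensions the brane is usually modelled on a string-like defect. Cohen and Kaplan \cite{CK} used a global string, and Gregory \cite{Gregory} obtained a nonsingular version with a bulk cosmological constant. Gherghetta and Shaposhnikov \cite{GS} localized gravity on a local string, with a relative correction to Newton's law that decays as the inverse cube of the distance. Oda \cite{Oda} treated fields of other spins. The matter source restricts these backgrounds. Tinyakov and Zuleta \cite{TZ} derived constraints from the dominant energy condition, and Li \cite{Li} found obstructions to a localized massless graviton in a class of matter models.

Silva and Almeida \cite{SA} took a 2-cycle of the resolved conifold as the transverse space, so that a parameter $a$ controls the singularity at the brane. For a linear and a nonlinear warp factor they found a normalizable massless scalar mode. From the wells of a Schr\"odinger potential and from approximate solutions, they concluded that massive modes are trapped too. Vector fields \cite{Costa} and fermions \cite{Dantas} were considered next. Ara\'ujo \textit{et al.} \cite{Araujo} studied gravitons, which obey the scalar equation, for a third, asymptotically linear warp factor. They argued from the limiting Bessel equation that this model has no massive bound state. They also computed the $s$-wave spectrum and the correction to Newton's law numerically on a finite interval. In another six dimensional model, Lu \textit{et al.} \cite{Lu} recently obtained massive bound states through a nonminimal coupling.

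Some general facts are known for minimal coupling. Dubovsky, Rubakov and Tinyakov \cite{DRT} showed that massive states on the Randall-Sundrum brane are only metastable. Cs\'aki \textit{et al.} \cite{Csaki} related the correction to Newton's law to the power-law tail of the Schr\"odinger potential. Herrera-Aguilar \textit{et al.} \cite{Herrera} observed in five dimensions that if this potential has a positive limit, localized gravity forces the curvature to diverge. De Luca \textit{et al.} \cite{DeLuca} proved that the massless mode is constant on a wide class of singular spaces, and they discussed the mass gap by means of Cheeger constants.

These results leave open whether a general warp factor can trap a massive mode. The absence of a gap does not decide the matter, because a normalizable state can lie inside the continuum, as von Neumann and Wigner discovered \cite{vNW}. The analogous question in Riemannian geometry is delicate. Nonnegative curvature excludes such states under rotational symmetry \cite{Escobar}, but not in general \cite{Embedded}.

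In this work we answer the question with the null energy condition (NEC). We prove that if the Planck mass is finite and the radial NEC holds far from the brane, a single normalizable massive $s$-wave forces the transverse space to have finite proper radius. To our knowledge this is new, also in five dimensions. On the conifold the argument covers all angular numbers and a class of warp factors that contains those of Refs.~\cite{SA,Costa,Araujo}. It extends the massless result of Ref.~\cite{SA}, and it shows that the massive modes of that work are not normalizable. We then construct conifold backgrounds in which massive modes really are trapped, and we compute the effect of the continuum on the static potential without a cutoff.

The paper has the following plan. Section \ref{sec:con} recalls the transverse geometry. Section \ref{sec:bulk} introduces the warped bulk and derives a family of monotone quantities from the NEC. Section \ref{sec:scalar} deals with the scalar field, first the massive modes and then the massless one. Section \ref{sec:end} collects the conclusions and some open problems.

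\section{Conifold geometry}
\label{sec:con}

The resolved conifold is obtained from the cone over $T^{1,1}$ by replacing its tip with a two-sphere of radius $a$ \cite{Candelas,PZT}. The 2-cycle used in Ref.~\cite{SA} has the metric
\begin{equation}
 ds_2^2=\alpha\,dr^2+\beta\,d\theta^2,\qquad
 \alpha=\frac{r^2+6a^2}{r^2+9a^2},\qquad \beta=\frac{r^2+6a^2}{6},
 \label{cycle}
\end{equation}
with $r\geq0$ and $\theta$ of period $2\pi$. Its scalar curvature is
\begin{equation}
 \mathcal R_2=-\frac{6a^2(r^2+18a^2)}{(r^2+6a^2)^3}.
\end{equation}
For $a=0$ this is a flat cone. For $a>0$ the origin is a circle, and $\alpha$ increases strictly from $2/3$ to $1$. With a prime denoting $d/dr$, we have at large $r$
\begin{equation}
 \frac{\beta'}{\beta}\sim\frac2r,\qquad \frac{\alpha'}{\alpha}=O(r^{-3}),\qquad \mathcal R_2=O(r^{-4}).
 \label{decay}
\end{equation}
Throughout, $\sim$ means that the ratio of the two sides tends to one. The letters $c$ and $C$ denote positive constants that may change from line to line.

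\section{Bulk geometry}
\label{sec:bulk}

Let us consider a flat brane in the bulk
\begin{equation}
 ds_6^2=e^{-A(r)}\eta_{\mu\nu}dx^\mu dx^\nu+\alpha\,dr^2+\beta e^{-B(r)}d\theta^2 .
 \label{ansatz}
\end{equation}
Setting $W=e^{-A/2}$, $b=\sqrt\beta\,e^{(A-B)/2}$ and $dz=\sqrt\alpha\,e^{A/2}dr$, we get
\begin{equation}
 ds_6^2=W(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2+b(z)^2d\theta^2\right),\qquad 0\leq z<z_\infty\leq\infty .
 \label{conformal}
\end{equation}
Unless the conifold is mentioned, $W$ and $b$ will be arbitrary smooth positive functions, except that $b$ may vanish linearly at $z=0$. With a dot denoting $d/dz$, let us define
\begin{equation}
 \rho=W^4b,\qquad h=-\frac{\dot W}{W},\qquad \gamma=-\frac{\dot\rho}{\rho}=4h-\frac{\dot b}{b}.
\end{equation}
The Planck masses are related by $M_4^2=2\pi M_6^4N$, where
\begin{equation}
 N=\int_0^{z_\infty}\rho\,dz=\int_0^\infty e^{-A-B/2}\sqrt{\alpha\beta}\,dr .
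\end{equation}

By the Einstein equations, the NEC states that $\mathcal R_{MN}n^Mn^N\geq0$ for null vectors $n$, whatever the cosmological constant. Let a hat refer to the metric in parentheses in eq.~(\ref{conformal}). Up to a multiple of the metric, $\mathcal R_{MN}=\hat{\mathcal R}_{MN}+4W\hat\nabla_M\hat\nabla_NW^{-1}$, and the $(z,\theta)$ surface has Gaussian curvature $-\ddot b/b$. Contracting with $n=\partial_t+\partial_z$ and with $n=\partial_t+b^{-1}\partial_\theta$ gives, respectively,
\begin{align}
 \mathcal N_r&=4(\dot h+h^2)-\frac{\ddot b}{b}=\dot\gamma-12h^2+8h\gamma-\gamma^2,\label{Nr}\\
 \mathcal N_\theta&=4h\frac{\dot b}{b}-\frac{\ddot b}{b}=-\frac1\rho\frac{d}{dz}\big(W^4\dot b\big).\label{Nt}
\end{align}
Our hypotheses on the bulk are the following.
\begin{itemize}
 \item[(H1)] The proper radius is infinite: $\int_0^{z_\infty}W\,dz=\infty$.
 \item[(H2)] The Planck mass is finite: $N<\infty$.
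 \item[(H3)] The radial NEC holds far from the brane: $\mathcal N_r\geq0$ on some interval $[z_0,z_\infty)$, $z_0>0$.
\end{itemize}

\subsection{Null energy condition}
\label{sec:nec}

For any real $\lambda$, eq.~(\ref{Nr}) yields the identity
\begin{equation}
 Y_\lambda\equiv\gamma\,W^{24\lambda-8}\rho^{1-12\lambda^2},\qquad
 \dot Y_\lambda=W^{24\lambda-8}\rho^{1-12\lambda^2}\left[\mathcal N_r+12(h-\lambda\gamma)^2\right].
 \label{Y}
\end{equation}
Under (H3) every $Y_\lambda$ is therefore nondecreasing for $z\geq z_0$. Two members of this family are familiar. The case $\lambda=1/4$ is Raychaudhuri's focusing of radial light rays, and $\lambda=1/3$ is the holographic $c$-theorem \cite{FGPW} after reduction on the circle. We shall use
\begin{equation}
 Y_{1/3}=\gamma\rho^{-1/3},\qquad Y_{1/6}=\gamma W^{-4}\rho^{2/3},\qquad Y_{2/7}=\gamma W^{-8/7}\rho^{1/49}.
\end{equation}
The first one gives
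\begin{equation}
 \dot\gamma\geq-\tfrac13\gamma^2,\qquad\text{and hence}\qquad|\dot\gamma|\leq\dot\gamma+\tfrac23\gamma^2 .
 \label{riccati}
\end{equation}

Let us show that (H1)--(H3) make $\gamma$ eventually positive. Suppose that $\gamma\leq0$ on $[z_0,z_\infty)$. Then $\rho$ does not decrease, and (H2) implies $z_\infty<\infty$. The function $F=\rho^{-1/3}$ has derivative $Y_{1/3}/3$, which is nondecreasing and nonpositive, hence bounded. If $F$ tended to zero we would have $\rho\geq c(z_\infty-z)^{-3}$, against (H2). So $F\geq c$, and $\gamma=3\dot F/F$ is bounded. Integrating eq.~(\ref{Y}) with $\lambda=1/3$ now shows that $h-\gamma/3$ is square integrable. Thus $h$ is integrable on the finite interval and $W$ is bounded, against (H1).

Consequently $\gamma$ is positive at some point of $[z_0,z_\infty)$, and we move $z_0$ there. By the monotonicity of $Y_{1/6}$,
\begin{equation}
 \gamma>0,\qquad W^4\leq C\gamma\rho^{2/3}\qquad(z\geq z_0).
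 \label{W4}
\end{equation}
Note that $\rho$ decreases in this region and that, for every $\epsilon>0$,
\begin{equation}
 \int_{z_0}^{z_\infty}\gamma\rho^{\epsilon}\,dz\leq\frac{\rho(z_0)^\epsilon}{\epsilon}.
 \label{total}
\end{equation}
Thus $W^4$ is integrable. Since $W\leq1+W^4$ and $W$ is not integrable, we conclude that $z_\infty=\infty$.

The angular condition has a simple consequence. Suppose that $\mathcal N_\theta\geq0$ beyond a point at which $\dot b<0$. Equation (\ref{Nt}) gives $\dot b\leq-cW^{-4}$ from there on, and since $b>0$ the function $W^{-4}$ is integrable. This is impossible, because $W^4+W^{-4}\geq2$. Therefore, under (H1)--(H3),
\begin{equation}
 \mathcal N_\theta\geq0\ \text{ on }[z_*,\infty)\quad\Longrightarrow\quad\dot b\geq0\ \text{ on }[z_*,\infty).
 \label{bmono}
\end{equation}

\subsection{Linear and nonlinear warp factors}
\label{sec:warp}

Now let us return to the conifold and take $A=B$, so that $b=\sqrt\beta$. Equation (\ref{Nr}) becomes
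\begin{equation}
 e^{A}\mathcal N_r=\frac1\alpha\left[2A''+\left(\frac{\beta'}{4\beta}-\frac{\alpha'}{\alpha}\right)A'\right]+\frac{\mathcal R_2}{2}.
 \label{Nrcon}
\end{equation}
We call a smooth warp factor \emph{admissible} if $A'>0$ and $A''\geq0$ for all large $r$. In that case $A'\geq c$ at large $r$, which gives (H2). By eq.~(\ref{decay}) the right side of eq.~(\ref{Nrcon}) is eventually positive, which gives (H3). Finally, (H1) follows from $\alpha\geq2/3$.

Hence all three hypotheses hold for every admissible $A$ and every $a\geq0$. The two warp factors of Ref.~\cite{SA},
\begin{equation}
 A=kr\quad(k>0),\qquad A=\cosh r+\tanh^2r,
 \label{two}
\end{equation}
are admissible, although the curvature of the second is unbounded at infinity. So is the factor $A=ks-\tanh ks$ of Refs.~\cite{Costa,Araujo}, where $ds=\sqrt\alpha\,dr$.

\section{Minimally coupled scalar field}
\label{sec:scalar}

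Let us insert $\Phi=\phi(x)\chi(z)e^{il\theta}$, with $\Box_4\phi=m^2\phi$ and integer $l$, into $\Box_6\Phi=0$. The radial equation is
\begin{equation}
 H_l\chi\equiv-\ddot\chi+\gamma\dot\chi+U\chi=m^2\chi,\qquad U=\frac{l^2}{b^2}.
 \label{radial}
\end{equation}
Transverse traceless gravitons obey the same equation \cite{GS,Csaki}. We define $H_l$ in $L^2(\rho\,dz)$ by the energy $\int\rho\,(|\dot\chi|^2+U|\chi|^2)\,dz$, on all functions for which it is finite. This selects $\dot\chi(0)=0$ if $b(0)>0$, and the regular solution if $b(0)=0$. Clearly $H_l\geq0$. A mode is \emph{trapped} if $\int\rho|\chi|^2dz<\infty$, that is, if its four dimensional kinetic term is finite. The function $\Psi=\sqrt\rho\,\chi$ satisfies
\begin{equation}
 -\ddot\Psi+(V_0+U)\Psi=m^2\Psi,\qquad V_0=\frac{\gamma^2}{4}-\frac{\dot\gamma}{2}.
 \label{schr}
\end{equation}

\subsection{Massive modes}

\subsubsection{Absence of trapped modes}

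The NEC bounds $\dot\gamma$ only from below. It allows $\gamma$ to rise abruptly infinitely often, so $V_0$ need not decay or even be bounded. We shall use two energies, one for the regions where $\gamma$ is large and one for those where it is small, and compare the result with the proper length element $W\,dz$.

Let us assume (H1)--(H3), and also that $U$ is nonincreasing at large $z$, with limit $U_\infty$. For $l=0$ the last assumption is empty. Suppose that $\chi\not\equiv0$ is a real solution of eq.~(\ref{radial}) with $m^2>U_\infty$ and $\int^\infty\rho\chi^2dz<\infty$. After increasing $z_0$, the function $\omega^2=m^2-U$ is nondecreasing on $[z_0,\infty)$ and $\omega\geq\omega_0>0$ there. Define
\begin{equation}
 E=\dot\chi^2+\omega^2\chi^2,\qquad Q=\rho\,(E-\gamma\chi\dot\chi).
\end{equation}
Modified energies like $Q$ are a classical tool for excluding embedded eigenvalues \cite{Kato}. From eq.~(\ref{radial}),
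\begin{equation}
 \frac{d}{dz}(\rho\chi\dot\chi)=\rho(\dot\chi^2-\omega^2\chi^2),\qquad
 \dot E=2\gamma\dot\chi^2-\dot U\chi^2,\qquad
 \dot Q=-\rho\,\big(\dot\gamma\chi\dot\chi+\dot U\chi^2\big).
 \label{EQ}
\end{equation}
In particular $E\geq E(z_0)>0$ for $z\geq z_0$.

First we check that
\begin{equation}
 \int_{z_0}^\infty\rho E\,dz<\infty .
 \label{finiteE}
\end{equation}
Otherwise, since $\omega$ is bounded, $K(z)=\int_{z_0}^z\rho\dot\chi^2$ diverges. The first of eqs.~(\ref{EQ}) then gives $\rho\chi\dot\chi\geq K/2$ at large $z$. Squaring, we find that $(\rho\chi^2)^{-1}\leq4\dot K/K^2$ is integrable. But $\rho\chi^2$ and its inverse cannot both be integrable on a half-line. This proves eq.~(\ref{finiteE}).

Now let $\delta=\min\{\gamma(z_0),\omega_0/10\}$. At a point where $\gamma\geq\delta$, eq.~(\ref{W4}) and $\rho\leq\rho(z_0)$ give
\begin{equation}
 W\leq C\gamma^{1/4}\rho^{1/6}\leq C\gamma\rho^{1/98}.
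 \label{fast}
\end{equation}

Next take a point $z$ where $\gamma<\delta$. Let $z_1$ be the last point of $[z_0,z]$ at which $\gamma=\delta$, and write $\rho_1,W_1$ for the values there. On $[z_1,z]$ we have $0<\gamma\leq\delta$ and $|\chi\dot\chi|\leq E/(2\omega_0)$. Hence $\rho E/2\leq Q\leq2\rho E$, and eq.~(\ref{EQ}) gives $\dot Q\geq-|\dot\gamma|Q/\omega_0$. By eq.~(\ref{riccati}),
\begin{equation}
 \int_{z_1}^z|\dot\gamma|\leq\gamma(z)-\delta+\frac{2\delta}{3}\int_{z_1}^z\gamma\leq\frac{\omega_0}{15}\ln\frac{\rho_1}{\rho}.
\end{equation}
Since $Q(z_1)\geq\rho_1E(z_0)/2$, we obtain at the point $z$
\begin{equation}
 \rho E\geq\frac{E(z_0)}{4}\,\rho_1\left(\frac{\rho}{\rho_1}\right)^{1/15}.
 \label{lower}
\end{equation}
On the other hand, let us raise $Y_{2/7}(z)\geq Y_{2/7}(z_1)$ to the seventh power and use eq.~(\ref{W4}) at $z_1$. This gives
\begin{equation}
 W^8\leq W_1^8\left(\frac\gamma\delta\right)^7\left(\frac{\rho}{\rho_1}\right)^{1/7}
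 \leq C\gamma^7\rho_1^{4/3}\left(\frac{\rho}{\rho_1}\right)^{1/7}.
 \label{upper}
\end{equation}
We have $\rho\leq\rho_1\leq\rho(z_0)$ and $\frac17>\frac1{15}+\frac1{14}$. Thus eqs.~(\ref{lower}) and (\ref{upper}) combine into
\begin{equation}
 W^8\leq C\,(\rho E)\,\gamma^7\rho^{1/14}\rho_1^{1/3-1/14}\leq C\,(\rho E)\left(\gamma\rho^{1/98}\right)^7,
\end{equation}
where $C$ depends on neither $z$ nor $z_1$. Together with eq.~(\ref{fast}), this shows that
\begin{equation}
 W\leq C\left(\rho E+\gamma\rho^{1/98}\right)\qquad\text{for all }z\geq z_0 .
 \label{key}
\end{equation}
The right side is integrable by eqs.~(\ref{finiteE}) and (\ref{total}). The proper radius is then finite, which contradicts (H1). Therefore no mode with $m^2>U_\infty$ is trapped.

\subsubsection{The spectrum}

Under the same assumptions, let us show that every $m^2=U_\infty+q^2$ with real $q$ is in the spectrum. If $\gamma$ had a positive lower bound on $[z_0,\infty)$, eq.~(\ref{fast}) would contradict (H1). So there are points $z_n\to\infty$ with $L_n=1/\gamma(z_n)\to\infty$. Equation (\ref{riccati}) reads $d(1/\gamma)/dz\leq1/3$. Hence $L_n\leq C+z_n/3$, the intervals $[z_n-L_n,z_n]$ move to infinity, and $0<\gamma\leq3/(2L_n)$ on them.

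In terms of $\Psi$, the energy is $\|D\Psi\|^2+(\Psi,U\Psi)$ with $D=\partial_z+\gamma/2$. Take a smooth function $u$ of unit norm supported in $(0,1)$, and set $\Psi_n=L_n^{-1/2}u((z_n-z)/L_n)e^{iqz}$. Then $(D-iq)\Psi_n$, $(D^\dagger+iq)\Psi_n$ and $(U-U_\infty)\Psi_n$ tend to zero in $L^2(dz)$. Thus, uniformly over functions $\xi$ of finite energy,
\begin{equation}
 (D\xi,D\Psi_n)+(\xi,(U-m^2)\Psi_n)=o(1)\,\big(\|D\xi\|+\|\xi\|\big).
\end{equation}
If $m^2$ were outside the spectrum we could choose $\xi=(H_l-m^2)^{-1}\Psi_n$. The left side would equal one and the right side would tend to zero, which is absurd. Taking eq.~(\ref{bmono}) into account, we have proved our main result.

\medskip
\noindent(I) \emph{In any bulk (\ref{conformal}) that satisfies (H1)--(H3), the $s$-wave spectrum is $[0,\infty)$ and no massive $s$-wave is trapped. Suppose also that $b$ is eventually nondecreasing, with limit $b_\infty\leq\infty$, as happens whenever the angular NEC holds far from the brane. Then for every $l$ the spectrum contains $[l^2/b_\infty^2,\infty)$, and no mode with $m^2>l^2/b_\infty^2$ is trapped.}
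\medskip

If the angular NEC holds for all $z>0$, the list of trapped modes can be completed. In that case $U\geq U_\infty$ everywhere by eq.~(\ref{bmono}), so $H_l\geq U_\infty$. An eigenfunction with $m^2=U_\infty$ requires both $\chi$ and $U$ to be constant. Therefore a massive mode is trapped only if $b$ is constant, as in Ref.~\cite{GS}, and then it is $e^{il\theta}$ with $m=|l|/b$.

The result also covers five dimensional branes. For $b=1/W$ the bulk is the product of $W^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$ with a fixed circle. Then (H1)--(H3) and $H_0$ reduce to their five dimensional counterparts.

Neither (H1) nor (H2) can be dropped. The bulk $W=\mathrm{sech}^2z$, $b=1$ violates only (H1), and it traps $\chi=1-6\sinh^2z$ with $m^2=12$. The slice of $AdS_6$ given by $W=1/(1-z)$, $b=1$, $z_\infty=1$ violates only (H2). Its potential $V_0=6/(1-z)^2$ gives a discrete massive spectrum. We shall see below that (H3) is also needed.

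On the conifold with $A=B$, the function $b=\sqrt\beta$ increases without bound. Section \ref{sec:warp} then leads to the following statement.

\medskip
\noindent(II) \emph{For every admissible $A=B$, every $a\geq0$ and every $l$, the spectrum of $H_l$ is $[0,\infty)$ and no massive mode is trapped.}
\medskip

This applies to both warp factors (\ref{two}). The wells found near the brane in Ref.~\cite{SA}, including the infinite well at $a=0$, do not hold normalizable massive states. Since eq.~(\ref{key}) involves only $z\geq z_0$, no other boundary condition at the brane can produce them.

\subsubsection{A tower trapped by the resolution}

According to (I) and (II), we must change the geometry in order to trap massive modes. For $l\neq0$ it is enough to separate $B$ from $A$. The crudest choice is $A=kr$, $B=k'r$ with $k'>k$. Then $U\to\infty$ at large $r$, and the spectrum is discrete for any $a$. A choice in which the resolution itself does the trapping is
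\begin{equation}
 A=kr,\qquad B=kr+\ln\frac{\alpha\beta}{b_0^2},\qquad\text{that is,}\qquad b=\frac{b_0}{\sqrt\alpha},
 \label{iso}
\end{equation}
with a constant length $b_0$. This angular factor was derived in Ref.~\cite{SA} from the equality of the radial and angular pressures, but its spectrum was not studied there. The curvature is bounded and tends to that of $AdS_6$, and (H1) and (H2) hold. For $a>0$ the NEC fails by a decaying amount,
\begin{equation}
 e^A\mathcal N_r=e^A\mathcal N_\theta\sim-\frac{15ka^2}{2r^3}.
\end{equation}

Let $a>0$, $l\neq0$ and $\mu=|l|/b_0$. Then $U=\mu^2\alpha=\mu^2-3a^2\mu^2/(r^2+9a^2)$. We have $z\sim(2/k)e^{kr/2}$ and $\gamma=e^{-kr/2}\alpha^{-1/2}\left(2k+\alpha'/(2\alpha)\right)$, so $V_0$ is bounded and is $O(z^{-2})$. The potential in eq.~(\ref{schr}) therefore has a very long attractive tail,
\begin{equation}
 V_0+U-\mu^2\sim-\frac{\kappa}{\ln^2z},\qquad\kappa=\frac34a^2k^2\mu^2 ,
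\end{equation}
and the essential spectrum is $[\mu^2,\infty)$.

Let $m_n^2$ be the $n$-th min-max value of $H_l$, and fix $0<\epsilon<1$. Divide $[n^{1+\epsilon},2n^{1+\epsilon}]$ into $n$ equal intervals and use half a sine wave on each as a trial function. This gives
\begin{equation}
 m_n^2\leq\mu^2+\pi^2n^{-2\epsilon}-\frac{\kappa+o(1)}{(1+\epsilon)^2\ln^2n}.
\end{equation}
The right side is below $\mu^2$ for large $n$, so all the $m_n^2$ are eigenvalues. For a lower bound, cut the half-line at $z=n^{1-\epsilon}$ with Neumann conditions on $\Psi$, which can only lower the min-max values. The inner piece has a bounded potential and a fixed Robin condition at the origin. It has $O(n^{1-\epsilon})$ eigenvalues below $\mu^2$, hence fewer than $n$ when $n$ is large. So $m_n^2$ is at least the infimum of the potential on the outer piece,
\begin{equation}
 m_n^2\geq\mu^2-\frac{\kappa+o(1)}{(1-\epsilon)^2\ln^2n}.
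\end{equation}
Also $m_1^2>2\mu^2/3$, because $\alpha>2/3$ for $r>0$.

Let us finally locate the ground state $\chi_1>0$. The flux $\rho\dot\chi_1$ vanishes at the origin, and its derivative $(U-m_1^2)\rho\chi_1$ changes sign once, from negative to positive. If the flux returned to zero, it would afterwards exceed a positive constant, and $\int\rho\dot\chi_1^2dz$ would diverge. Hence $\chi_1$ decreases strictly, whereas the massless mode is constant. Letting $\epsilon\to0$ in the bounds above, we arrive at the following result.

\medskip
\noindent(III) \emph{In the bulk (\ref{iso}), for every $a>0$ and $l\neq0$, infinitely many massive modes are trapped, with}
\begin{equation}
 \frac{2l^2}{3b_0^2}<m_n^2<\frac{l^2}{b_0^2},\qquad
 1-\frac{b_0^2m_n^2}{l^2}\sim\frac{3a^2k^2}{4\ln^2n}\quad(n\to\infty).
\end{equation}
\emph{The lightest of them is more likely than the massless mode to be found within any given distance of the brane.}
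\medskip

At $a=0$ the function $b$ is constant, and only the mode $m=|l|/b_0$ of Ref.~\cite{GS} is left.

\subsubsection{Trapped $s$-waves of prescribed masses}

Now let us keep $A=B$, take any $a\geq0$, and fix distinct positive masses $m_1,\dots,m_p$. We adapt the von Neumann-Wigner mechanism \cite{vNW} by letting the warp factor respond to the phases of the solutions. Jitomirskaya and Liu \cite{JL} used a device of this kind to embed eigenvalues on Riemannian manifolds. Define
\begin{equation}
 \Omega=\frac{dz}{dr}=\sqrt\alpha\,e^{A/2},\qquad \Gamma=\gamma\Omega=2A'-\frac{\beta'}{2\beta}.
 \label{OG}
\end{equation}
Write the regular $s$-wave of mass $m_j$ as $\chi_j=P_j\cos\vartheta_j$, $\dot\chi_j=-m_jP_j\sin\vartheta_j$. Equation (\ref{radial}) becomes
\begin{equation}
 \vartheta_j'=m_j\Omega+\frac\Gamma2\sin2\vartheta_j,\qquad\big(\ln\rho P_j^2\big)'=-\Gamma\cos2\vartheta_j .
 \label{pruefer}
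\end{equation}
Let $\zeta(x)$ be a smooth step that rises from $0$ for $x\leq0$ to $1$ for $x\geq1$. We set $A=kr$ up to a radius $r_0\geq1$. Beyond it we solve eq.~(\ref{pruefer}) together with
\begin{equation}
 A'=k+\frac{3k}{4}\,\zeta(r-r_0)\sum_{j=1}^p\cos2\vartheta_j .
 \label{ripple}
\end{equation}
Since $A'$ is bounded, the solution exists and is smooth for all $r$. Moreover $\Gamma$ and $\Omega'/\Omega$ are bounded on $[r_0,\infty)$, uniformly in $r_0$.

Let $\Theta$ be any of the phases $2\vartheta_j$, $4\vartheta_j$ or $2\vartheta_i\pm2\vartheta_j$ with $i\neq j$. Then $\Theta'=\nu\Omega+O(1)$ with a constant $\nu\neq0$. If $v$ and $v'$ are bounded, it follows that
\begin{equation}
 v\cos\Theta=\left(\frac{v\sin\Theta}{\nu\Omega}\right)'+O(\Omega^{-1}).
\end{equation}
As long as $|A-kr|\leq1$ we have $\Omega\geq ce^{kr/2}$, and so
\begin{equation}
 \left|\int_{r_0}^rv\cos\Theta\,dr\right|\leq Ce^{-kr_0/2},
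 \label{osc}
\end{equation}
with $C$ independent of $r$ and $r_0$. Applied to eq.~(\ref{ripple}), this gives $|A-kr|\leq Ce^{-kr_0/2}$. For large $r_0$ the value $1$ is thus never reached, and both estimates hold for all $r\geq r_0$.

Let us now insert eq.~(\ref{ripple}) into the second of eqs.~(\ref{pruefer}). The term $-\frac{3k}{2}\zeta\cos^22\vartheta_j$ has the nonoscillating part $-\frac{3k}{4}\zeta$. All the remaining terms are covered by eq.~(\ref{osc}). Hence $\rho P_j^2\leq Ce^{-3kr/4}$, and
\begin{equation}
 \int_{r_0}^\infty\rho\chi_j^2\,\Omega\,dr\leq C\int_{r_0}^\infty e^{-kr/4}dr<\infty .
\end{equation}
Therefore:

\medskip
\noindent(IV) \emph{For every $a\geq0$, every $\epsilon>0$ and every finite set of positive masses, there is a smooth warp factor $A=B$ with $\sup|A-kr|<\epsilon$ that traps the massless mode and an $s$-wave of each of these masses. For a single mass one has in addition $A'\geq k/4$.}
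\medskip

These backgrounds satisfy (H1) and (H2), so by (I) they violate the radial NEC at arbitrarily large distances. They show that (H3) cannot be replaced by monotonicity of the warp factor. Note that the ripples have growing frequency, so the curvature is not close to that of the linear model.

\subsection{Massless modes}

A massless mode has zero energy, so it is constant and has $l=0$. It is normalizable exactly when $N<\infty$. Thus for every admissible $A=B$ and every $a\geq0$ the mode $\chi_0=N^{-1/2}$ is trapped, and by (II) it is the only trapped mode. For a fixed function $A(r)$ the integral $N=N(a)$ increases strictly with $a$, a trend seen graphically in Ref.~\cite{Costa}. Indeed,
\begin{equation}
 \frac{\partial\ln(\alpha\beta)}{\partial a^2}=\frac{12}{r^2+6a^2}-\frac{9}{r^2+9a^2}>0 .
\end{equation}

Since there is no gap, we must still check that the massless mode dominates at long distances. Let $A=B$ be admissible with $A''/A'^2\to0$, which is true of all the examples of section \ref{sec:warp}. From eq.~(\ref{OG}), $d(1/\gamma)/dz=\Omega'/(\Omega\Gamma)-\Gamma'/\Gamma^2\to1/4$. Consequently, as $z\to\infty$,
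\begin{equation}
 \gamma\sim\frac4z,\qquad\dot\gamma\sim-\frac{4}{z^2},\qquad V_0\sim\frac{6}{z^2},\qquad\frac{\rho(xz)}{\rho(z)}\to x^{-4}.
 \label{regular}
\end{equation}

Let $\varphi_m$ be the regular $s$-wave with $\varphi_m(0)=1$, and let $Q_\infty(m)=\lim_{z\to\infty}\rho\,(\dot\varphi_m^2+m^2\varphi_m^2)$. We use a standard fact about potentials that are integrable at infinity \cite{Titchmarsh,Weidmann}. The positive spectrum is absolutely continuous, and the eigenfunctions $\Psi$ normalized to $\delta(m-m')$ oscillate at infinity with amplitude $\sqrt{2/\pi}$. The amplitude of $\sqrt\rho\,\varphi_m$ is $\sqrt{Q_\infty}/m$, which is positive and continuous for $m>0$.

Consider two static sources at $r=0$, spread uniformly over the circle if $a>0$, at coordinate distance $R$ along the brane. Summing the Yukawa potentials of all modes gives a potential proportional to $[1+\Delta(R)]/R$, where
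\begin{equation}
 \Delta(R)=\frac{2N}{\pi}\int_0^\infty\frac{m^2e^{-mR}}{Q_\infty(m)}\,dm .
 \label{Delta}
\end{equation}
Mode sums of this type are used in Refs.~\cite{GS,Csaki,Araujo} to estimate the correction to Newton's law. We evaluate it by matching near and far solutions, as in Ref.~\cite{Csaki}, but without assuming that $\rho$ is asymptotic to a pure power.

Let $n(z)=\int_0^z\rho$, $I(z)=\int_0^zn/\rho$ and $J=-\rho\dot\varphi_m/m^2$. The radial equation is equivalent to
\begin{equation}
 \varphi_m=1-m^2\int_0^z\frac J\rho,\qquad J=n-TJ,\qquad (TJ)(z)=m^2\int_0^zdt\,\rho(t)\int_0^t\frac{J}{\rho}.
\end{equation}
We have $I=O(z^2)$ near the origin, and $I\sim Nz/(5\rho)$ at infinity by l'H\^opital's rule. Hence $Tn\leq Cm^2z^2n$ for all $z$. For small $mz$ the iteration converges and gives
\begin{equation}
 J=n\,[1+O(m^2z^2)],\qquad\varphi_m=1-m^2I\,[1+O(m^2z^2)].
 \label{near}
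\end{equation}

Now define $y_m(x)=-\rho(1/m)\varphi_m(x/m)/(mN)$. For small fixed $x$ and $m\to0$, eqs.~(\ref{regular}) and (\ref{near}) yield
\begin{equation}
 y_m=\frac{x^5}{5}[1+O(x^2)]+o(1),\qquad\frac{dy_m}{dx}=x^4[1+O(x^2)]+o(1).
 \label{data}
\end{equation}
The function $y_m$ solves $y_{xx}-m^{-1}\gamma(x/m)\,y_x+y=0$, and $m^{-1}\gamma(x/m)\to4/x$ locally uniformly in $x>0$. Every sequence $m\to0$ thus has a subsequence along which $y_m$ and its derivative converge to a solution of the limiting equation. By eq.~(\ref{data}) this solution behaves as $x^5/5$ at the origin, which determines it:
\begin{equation}
 y_m\to y=3\left[(3-x^2)\sin x-3x\cos x\right].
\end{equation}
At $z=x/m$ we therefore have $\rho E\sim m^4N^2x^{-4}(y^2+y_x^2)/\rho(1/m)$, and $x^{-4}(y^2+y_x^2)\to9$ for large $x$. For $z\geq x/m$ with $x$ large, $Q=\rho E\,[1+O(1/x)]$, and eq.~(\ref{EQ}) gives $|\dot Q|\leq|\dot\gamma|Q/m$. By eq.~(\ref{regular}), $Q$ changes in this whole region by a factor $1+O(1/x)$. Letting first $m\to0$ and then $x\to\infty$, we obtain
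\begin{equation}
 Q_\infty(m)\sim\frac{9N^2m^4}{\rho(1/m)}\qquad(m\to0).
 \label{Qsmall}
\end{equation}

For large $m$, eq.~(\ref{near}) gives $E\geq m^2/4$ at $z=c/m$ with $c$ small. We have $\gamma\geq-1/z-C$ on $(0,z_0]$, so $\dot E\geq-2(1/z+C)E$ there, and $E(z_0)$ is bounded below independently of $m$. Beyond $z_0$, $Q$ changes by a bounded factor. Thus $Q_\infty\geq c$ for large $m$, and the masses above any fixed positive value contribute an exponentially small amount to eq.~(\ref{Delta}).

In the remaining integral we use eq.~(\ref{Qsmall}) and set $m=t/R$. By eq.~(\ref{regular}), $\rho(R/t)/\rho(R)$ tends to $t^4$, and it is bounded by $t^3+t^5$ when $R$ and $R/t$ are large. Dominated convergence and $\int_0^\infty t^2e^{-t}dt=2$ give the final result.

\medskip
\noindent(V) \emph{For every $a\geq0$ and every admissible $A=B$ with $A''/A'^2\to0$,}
\begin{equation}
 \Delta(R)\sim\frac{4}{9\pi}\frac{R\,\rho(R)}{N}\sim\frac{4}{3\pi}\int_R^\infty\rho\chi_0^2\,dz\qquad(R\to\infty).
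 \label{law}
\end{equation}

In words, the relative correction is $4/(3\pi)$ times the probability of finding the massless mode beyond $z=R$. As a check, the weight $\rho\propto(1+kz/2)^{-4}$ of the thin string gives $\Delta\sim32/(3\pi k^3R^3)$, the value found in Ref.~\cite{GS}.

For the linear warp factor on the conifold, $\rho=e^{-2kr}\sqrt\beta$ with $e^{kr/2}\sim kz/2$. Since $N(0)=4/(9\sqrt6k^2)$, we find
\begin{equation}
 \Delta(R)\sim\frac{32}{\pi}\,\frac{N(0)}{N(a)}\,\frac{\ln kR}{(kR)^3}.
\end{equation}
For the nonlinear warp factor in eq.~(\ref{two}), $z\sim2e^{A/2}/A'$ and $A'\sim A\sim2\ln z$. Then $e^{A/2}\sim z\ln z$ and $r\sim\ln\ln z$, so that
\begin{equation}
 \Delta(R)\sim\frac{4}{9\sqrt6\,\pi N(a)}\,\frac{\ln\ln R}{R^3\ln^4R}.
\end{equation}
In both cases the massless mode dominates, and the leading coefficient decreases strictly as the cone is resolved. The exponential decay that results from truncating the extra dimension does not survive the removal of the cutoff.

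\section{Conclusions and perspectives}
\label{sec:end}

We have shown that an infinite proper radius, a trapped massless mode and the radial NEC together exclude trapped massive $s$-waves. The proof rests on the inequality (\ref{key}), which bounds the proper length element by the energy density of the mode plus an integrable term. It needs no asymptotic form of the metric. On the warped resolved conifold with an admissible warp factor $A=B$, it leaves the constant as the only trapped mode, for every resolution parameter. The continuum starts at zero mass for all angular numbers, and its effect on the static potential is given by eq.~(\ref{law}).

Massive modes can be trapped on the conifold if the NEC is given up. With the angular factor (\ref{iso}), any nonzero resolution produces an infinite tower for each $l\neq0$, while the violation of the NEC decays as $r^{-3}$. With the rippled warp factor (\ref{ripple}), $s$-waves of prescribed masses are trapped on both the resolved and the singular cone.

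Several questions remain. We have not supplied a matter model for the NEC-violating backgrounds, nor studied their stability. Our results concern normalizable modes and do not exclude resonances, such as the one reported in Ref.~\cite{Araujo}. It would be useful to know whether eq.~(\ref{key}) can be turned into a bound on their lifetimes. Finally, the exponents in eq.~(\ref{Y}) depend on the dimension, and the proof uses axial symmetry. We do not know whether the result holds in higher codimension or without that symmetry.

\end{document}
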